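\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{axiom}{Axiom}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Res}{Res}

\title{How Long Are the Axioms of Random Expected Utility?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lim and Strzalecki show that their triangulation axiom characterizes random expected utility (REU) on up to four pairwise choices, and no further. We determine what is needed for any number $n$ of choices. With three prizes, one more explicit axiom suffices. With $m\ge4$ prizes, linear axioms must count observations repeatedly, and the necessary and sufficient length is $n^{(\alpha+o(1))n}$, where $\alpha=\frac{m-3}{2(m-2)}$. Axioms of length $k$ guarantee REU up to an error of exact order $k^{\alpha-1}$, whatever the size of the dataset. We also find the exact range of triangulation for designs in general position.
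\end{abstract}

\section{Introduction}

This paper asks which axioms characterize random expected utility (REU) when the analyst sees choice frequencies for $n$ pairs of lotteries over $m$ prizes. The axioms of Gul and Pesendorfer (2006) use all finite menus. The Axiom of Revealed Stochastic Preference (ARSP) of McFadden and Richter (1990) applies to finite data, but it ranges over arbitrarily long lists in which observations may be repeated.

The problem was taken up by Lim and Strzalecki (2026), henceforth LS, building on the deterministic analysis of Fishburn (1975). Their triangulation axiom uses each observation at most once. Their Theorem 3 shows that it is necessary for REU, sufficient when $n\le4$, and insufficient when $n>4$.

We treat every $n$. In Section \ref{sec:short} we show that triangulation suffices whenever $n\le r+2$, where $r$ is the rank of the lottery differences. For every design in general position with $r\ge2$ this threshold is exact. We also give a complete axiomatization for three prizes.

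Our main result (Theorem \ref{thm:main}) is in Section \ref{sec:long}. It shows that the length of the axioms needed to characterize REU is
\[
n^{(\alpha_m+o(1))n},\qquad \alpha_m:=\frac{m-3}{2(m-2)}.
\]
Thus a fourth prize raises the length from about $n$ to $n^{(1/4+o(1))n}$. In Section \ref{sec:approx} we show that short axioms remain useful if REU need only hold up to a tolerance, and we find the optimal rate. All proofs are in the Appendix.

Our work relates to the binary choice problem, which is the case of degenerate lotteries; see Fishburn (1992) for a survey and Chang, Saito and Zhu (2026) for recent computational work. The same geometry appears in binary response models with random coefficients (Gu and Koenker, 2018). The closest precedent for Theorem \ref{thm:main} is due to Alon and Vu (1997), who extend a construction of H\aa stad (1994). Their work implies that the largest facet coefficient of an \emph{arbitrary} 0/1 polytope in $\R^n$ is $n^{(1/2+o(1))n}$; see Ziegler (2000). Our polytopes are very special, with only $O(n^{m-2})$ vertices, and they need a different construction. The exponent $\alpha_m$ is that of the discrepancy of halfspaces (Alexander, 1990; Matou\v sek, 1995). We borrow several tools from that literature and credit them where they are used.

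\section{Setup}\label{sec:setup}

Let $Z$ be a set of $m\ge3$ prizes. A \emph{dataset} is $D=((p_i,q_i,\varrho_i))_{i=1}^n$, where $p_i\ne q_i$ are lotteries on $Z$ and $\varrho_i\in[0,1]$ is the frequency with which $p_i$ is chosen. We call $(p_i,q_i)$ a \emph{question} and the list of questions the \emph{design}. Put $v_i:=p_i-q_i$. The \emph{rank} $r\le m-1$ is the dimension of the span of the $v_i$.

A utility $u\in\R^Z$ with no ties has the \emph{pattern} $y\in\{0,1\}^n$ given by $y_i=1$ iff $\ip{u}{v_i}>0$. Let $Y$ be the set of patterns and $P:=\conv Y$. The dataset is \emph{REU-consistent} if $\varrho$ is the mean pattern of a random utility that almost surely has no ties. Equivalently, $\varrho\in P$ (LS, Proposition 1).

To \emph{reverse} an observation is to replace it by $(q_i,p_i,1-\varrho_i)$. An \emph{enumeration} is a list of observations, each possibly reversed. We index it by superscripts and write $v^j=p^j-q^j$.

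\begin{axiom}[Triangulation]\label{ax:tri}
For every enumeration without repetitions, if $0\in\conv\{v^1,\dots,v^k\}$, then $\varrho^1+\dots+\varrho^k\le k-1$.
\end{axiom}

LS state this as follows: if $v^k$ is a nonnegative combination of $v^1,\dots,v^{k-1}$, then $\sum_{j<k}\varrho^j-(k-2)\le\varrho^k\le\sum_{j<k}\varrho^j$. Reversing either the last observation or all the others shows that the two forms agree. The natural strengthening allows repetitions and bounds other than $k-1$.

\begin{axiom}[$k$-Counting]\label{ax:count}
For every enumeration of length at most $k$, with repetitions allowed, and every integer $c\ge0$, if every $c+1$ of the vectors $v^j$ have $0$ in their convex hull, then $\sum_j\varrho^j\le c$.
\end{axiom}

Gordan's lemma says that $0$ is outside the convex hull of finitely many vectors iff some linear function is positive on all of them. So the premise says that no utility picks $p^j$ more than $c$ times, and Axiom \ref{ax:count} is ARSP restricted to lists of length at most $k$. Collecting repeated terms, it is equivalent to
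\begin{equation}\label{eq:count}
\ip{a}{\varrho}\le\max_{y\in Y}\ip{a}{y}\qquad\text{for all }a\in\Z^n\text{ with }\|a\|_1\le k.
\end{equation}
In particular, Axioms \ref{ax:tri} and \ref{ax:count} are necessary for REU.

\begin{definition}
$L(n,m)$ is the least $k\ge1$ such that $k$-Counting implies REU-consistency for all datasets of size $n$ with $m$ prizes.
\end{definition}

The theorem of LS gives $L(n,m)\le n$ for $n\le4$.

\section{When Short Axioms Suffice}\label{sec:short}

A design of rank $r$ is in \emph{general position} if any $r$ of its differences are linearly independent.

\begin{theorem}\label{thm:tri}
If $n\le r+2$, then Triangulation is equivalent to REU-consistency. If $n\ge r+3$ and $r\ge2$, then every design in general position admits frequencies that satisfy Triangulation but are not REU-consistent.
\end{theorem}

So the number four in the theorem of LS is the case $r=2$ of the threshold $r+2$. General position cannot simply be dropped from the second statement. Triangulation suffices for the ten comparisons among five sure prizes, where $r=4$ (Dridi, 1980); see also Barahona, Fonlupt and Mahjoub (1994).

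Many experiments use three prizes, so that $r\le2$. Here one more axiom closes the gap.

\begin{axiom}[Alternation]
If $k$ is odd and $v^1,\dots,v^k$ lie in an open half of a two-dimensional subspace, in strictly increasing angular order, then
\[
0\le\varrho^1-\varrho^2+\varrho^3-\dots+\varrho^k\le1.
\]
\end{axiom}

The case $k=3$ is an instance of Triangulation. The axiom is necessary because the answers of any one utility switch at most once along the list, so their alternating sum is $0$ or $1$.

\begin{example}
In angular order, the five frequencies in the counterexample of LS are $\frac23,\frac13,\frac23,\frac13,\frac23$. Their alternating sum is $\frac43$, so Alternation rejects them.
\end{example}

\begin{theorem}\label{thm:three}
A dataset of any size with $r\le2$ is REU-consistent iff it satisfies Triangulation and Alternation. For $n\ge3$, $L(n,3)$ is the largest odd integer not exceeding $n$.
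\end{theorem}

Together, Theorems \ref{thm:tri} and \ref{thm:three} show that these two axioms characterize REU for all $n\le5$, with any number of prizes.

\section{Four or More Prizes}\label{sec:long}

One might expect each further prize to call for a few more axioms of the same kind. This fails already at $m=4$.

\begin{theorem}\label{thm:main}
For every $m\ge4$ there is a constant $C$ such that, for all large $n$,
\[
\left(\frac{n^{\alpha_m}}{(\log n)^C}\right)^{\!n}\le L(n,m)\le\bigl(Cn^{\alpha_m}\bigr)^n,
\qquad \alpha_m=\frac{m-3}{2(m-2)}.
\]
Moreover, $L(n,m)\le n^{n/2}$ for all $n\ge2$ and all $m$.
\end{theorem}

Prizes can be left unused, so $L(n,m)$ is nondecreasing in $m$. Since $\alpha_m\uparrow\frac12$, Theorems \ref{thm:three} and \ref{thm:main} give
\[
\lim_{n\to\infty}\ \sup_{m\ge3}\left|\frac{\log L(n,m)}{n\log n}-\alpha_m\right|=0.
\]

The lower bound does not depend on how we phrased Axiom \ref{ax:count}. As Appendix \ref{app:upper} shows, it gives a design of size at most $n$ for which $P$ is full-dimensional and has a facet whose shortest integer normal has $\ell_1$ norm at least $L(n,m)$. Every finite system of linear inequalities that characterizes REU on this design contains a multiple of that inequality.

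The proof of the lower bound goes as follows. A few questions single out a face of $P$ on which utilities are confined to some grids. Each remaining question cuts one grid irregularly and the next grid in an initial segment. The irregular cuts make one minor of the pattern matrix very large, while the initial segments keep another minor small. A large determinant is not enough, because common factors may cancel from a facet normal. We use the small minor and $o(n)$ further questions to prevent this.

\section{Application: Testing up to a Tolerance}\label{sec:approx}

Frequencies are measured with error, so it matters how large a violation the short axioms can miss. Let $\mathcal E(k,m)$ be the supremum of $\min_{\varrho'\in P}\|\varrho-\varrho'\|_\infty$ over all datasets, of any size, that have $m$ prizes and satisfy $k$-Counting.

\begin{theorem}\label{thm:approx}
For every $m\ge3$ there are $c,C>0$ such that, for all $k\ge1$,
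\[
c\,k^{\alpha_m-1}\le\mathcal E(k,m)\le C\,k^{\alpha_m-1}.
\]
The lower bound holds even among datasets in which every $k$ observations are REU-consistent.
\end{theorem}

The rate is $1/k$ with three prizes and $k^{-3/4}$ with four. In particular, the violations that only very long axioms detect are very small. LS show that a deterministic dataset is consistent with expected utility as soon as every $m$ of its observations are. Theorem \ref{thm:approx} is the stochastic counterpart: no fixed number of observations gives exact consistency, but a fixed number gives any desired accuracy.

\section{Conclusion}

We found the exact length of the axioms of REU with three prizes, and its exact exponent with any larger number. Two questions remain open. We do not know whether the logarithmic factor in Theorem \ref{thm:main} can be removed. We also have not classified the designs outside general position on which Triangulation suffices.

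\appendix
\section*{Appendices}

Throughout, $d:=m-2$ and $\alpha:=\alpha_m=\frac12-\frac1{2d}$. Implied constants depend only on $m$. We identify both $\{v\in\R^Z:\sum_z v(z)=0\}$ and the utilities modulo constants with $\R^{d+1}$. Every nonzero vector there is a positive multiple of a lottery difference, so a design may be specified by any nonzero vectors in $\R^{d+1}$. For a function $w$ on a finite set $X$, we write $w(S):=\sum_{x\in S\cap X}w(x)$.

\section{Proofs for Section \ref{sec:short}}

\subsection{Proof of Theorem \ref{thm:tri}}

\paragraph{The case $n\le r+2$.}
Assume Triangulation. By separation, it suffices to find for each $a\in\R^n$ a pattern $y$ with $\ip ay\ge\ip a\varrho$. Reverse observations so that $a\ge0$, and put $x_i=1-\varrho_i$.

The cone $\{\lambda\ge0:\sum_i\lambda_iv_i=0\}$ is pointed and has dimension at most two. If it is $\{0\}$, Gordan's lemma lets us take $y=(1,\dots,1)$. Otherwise it has two generators, possibly equal, with supports $C_1$ and $C_2$. Triangulation gives $x(C_1)\ge1$ and $x(C_2)\ge1$.

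Give each $i\in C_1\cup C_2$ a half-open interval of length $x_i$, so that the intervals of $C_j$ tile $[0,x(C_j))$ for $j=1,2$. This is done by placing those of $C_1\cap C_2$ first. Draw a uniform point of $[0,1)$ and let $F$ be the set of indices whose intervals contain it. Then $F$ meets both $C_1$ and $C_2$, and $\E\,a(F)\le\ip ax$. Fix an outcome with $a(F)\le\ip ax$.

No nonzero vector of the cone is supported outside $F$. By Gordan's lemma, and a perturbation to break ties, some pattern has $y_i=1$ for all $i\notin F$. For it, $\ip ay\ge\sum_ia_i-a(F)\ge\ip a\varrho$.

\paragraph{The case $n\ge r+3$.}
The linear dependencies $\lambda$ among $v_1,\dots,v_{r+3}$ form a three-dimensional space. By general position, a dependency with three zero coordinates is zero. So the equations $\lambda_i=0$ define $r+3\ge5$ lines in the projective plane, no three concurrent.

Let $t_k$ count the cells with $k$ sides. There are twice as many edges as vertices, so Euler's formula gives $\sum_k(4-k)t_k=4$. Levi (1926) proved that $N\ge4$ projective lines, not all concurrent, form at least $N$ triangles. Hence some cell has at least five sides. Reverse and relabel the questions so that this cell is $\{\lambda\ge0\}$ and lines $1,\dots,5$ are among its sides. Then for each $i\le5$ there is a nonzero dependency $\lambda\ge0$ with $\lambda_i=0$.

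Set $\varrho_i=\frac23$ for $i\le5$, $\varrho_i=1$ for $5<i\le r+3$, and $\varrho_i=\frac12$ for $i>r+3$. A dependent set has at least $r+1$ members, and at least three of them have frequencies in $[\frac13,\frac23]$. So Triangulation holds.

A pattern with $y_i=1$ for $5<i\le r+3$ has at least two zeros among $y_1,\dots,y_5$, since otherwise it contradicts one of the five dependencies. So REU would require $\varrho_1+\dots+\varrho_5\le3$, whereas the sum is $\frac{10}3$. \qed

\subsection{Proof of Theorem \ref{thm:three}}

Necessity was shown in the text. For sufficiency, reverse observations so that the $v_i$ lie in an open half-plane. Parallel questions have equal frequencies by the case $k=2$ of Triangulation, so we keep one from each parallel class. Order the remaining $n$ questions by angle. The patterns are the $2n$ binary vectors that switch at most once. The affine bijection
\[
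T(\varrho)=(\varrho_1-\varrho_2,\ \dots,\ \varrho_{n-1}-\varrho_n,\ \varrho_n+\varrho_1-1)
\]
sends them to the signed unit vectors. Hence $P=\{\varrho:\|T(\varrho)\|_1\le1\}$, and its facets are $\ip{s}{T(\varrho)}\le1$ for $s\in\{\pm1\}^n$. With $s_0:=-s_n$, these read
\[
\sum_{j=1}^n\frac{s_j-s_{j-1}}2\,\varrho_j\le\frac{1+s_n}2.
\]
The nonzero coefficients are odd in number and alternate in sign, starting with $s_n$. Every set of odd size arises as their support. So the facets are exactly the Alternation inequalities for the odd subsequences of $1,\dots,n$.

A facet cannot be omitted from a finite description of a full-dimensional polytope, and parallel questions need only axioms of length two. This gives the value of $L(n,3)$. \qed

\section{Proof of the Upper Bounds in Theorem \ref{thm:main}}\label{app:upper}

Any $k$ hyperplanes through the origin cut $\R^{d+1}$ into $O(k^d)$ cells. So $Y$ has $O(k^d)$ distinct restrictions to any $k$ coordinates. We use the packing lemma of Haussler (1995), in the form given in Matou\v sek (1999, Chapter 5).

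\begin{lemma}[Haussler]\label{lem:pack}
Let $d>1$, and suppose that $Y\subseteq\{0,1\}^n$ has $O(k^d)$ restrictions to any $k$ coordinates, for all $k$. A subset of $Y$ with pairwise Hamming distances at least $\delta\in[1,n]$ has size $O((n/\delta)^d)$.
\end{lemma}

Axioms of length two deal with parallel questions, so assume that there are none. For each $i$, crossing the hyperplane $v_i^\perp$ at a generic point gives two patterns that differ only in coordinate $i$. Thus $P$ is full-dimensional, and $k$-Counting suffices iff every facet has an integer normal of $\ell_1$ norm at most $k$.

Take $n$ affinely independent patterns on a facet. For $j=n,\dots,2$, choose the closest two of the $j$ remaining patterns, record their difference, and discard one of them. By Lemma \ref{lem:pack}, this difference has squared length $O(nj^{-1/d})$. The $n-1$ differences span the direction space of the facet, so their maximal minors form an integer normal $a$. By the Cauchy--Binet formula and Hadamard's inequality,
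\[
\|a\|_1\le\sqrt n\,\|a\|_2\le\sqrt n\prod_{j=2}^nO(nj^{-1/d})^{1/2}\le(Cn^\alpha)^n.
\]
Bounding each squared length by $n$ instead gives $\|a\|_1\le n^{n/2}$. \qed

\section{Proof of the Lower Bound in Theorem \ref{thm:main}}\label{app:lower}

Here $d\ge2$. A utility that answers $1$ to the question $(1,0,\dots,0)$ can be scaled to the form $(1,x)$ with $x\in\R^d$. For each open halfspace $H\subset\R^d$ there is a question to which $(1,x)$ answers $1$ iff $x\in H$.

\subsection{From equations to axioms}

Let $z_1,\dots,z_d$ be affine coordinates on $\R^d$, let $z_0=z_1+\dots+z_d$, and let $I_0,\dots,I_d$ be finite sets of integers. These data define a \emph{cluster}
\[
\{x\in\R^d:z_l(x)\in I_l\text{ for }l=0,\dots,d\}.
\]
Its \emph{walls} are the hyperplanes $\{z_l=i\}$ with $i\in I_l$.

A finite family of clusters is \emph{generic} if any $d+1$ walls with a common point belong to one cluster. In that case every point of $\R^d$ lies on at most $d+1$ walls, with equality exactly at the points of the clusters. Also, no wall contains a point of another cluster.

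Arbitrarily small translations of the clusters make any family generic. Indeed, take $d+1$ walls, not all from one cluster. If two are parallel walls of the same cluster, they never meet. Otherwise the normals contributed by each cluster are independent. The translations then vary all $d+1$ offsets freely, and for almost all offsets the walls have no common point.

A \emph{configuration} is a generic family of clusters, with union $X$, together with a finite family $\mathcal H$ of open halfspaces whose boundaries miss $X$. A \emph{solution} is a function $w:X\to\R$ such that $w(S)=0$ whenever $S$ is a wall, an open side of a wall, or a member of $\mathcal H$. A solution gives every cluster total weight zero.

\begin{lemma}\label{lem:face}
Suppose that the solutions of a configuration are the multiples of one function $w$, and that $w(H^*)=1$ for an open halfspace $H^*$ whose boundary misses $X$. If some $w(x^*)$ is a fraction with reduced denominator $Q$, then $L(n,m)\ge Q$ for all $n\ge|\mathcal H|+2\cdot\#\{\text{walls}\}+2$.
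\end{lemma}

\begin{proof}
Ask the question $(1,0,\dots,0)$, one question for $H^*$, and one for each member of $\mathcal H$. For each wall $\{z_l=i\}$, also ask $\{z_l>i-\varepsilon\}$ and $\{z_l>i+\varepsilon\}$. The difference of these two answers is the indicator of a thin slab. Repeat the first question until there are $n$.

On the face of $P$ where the first answer is $1$, the number of slabs containing $x$ is a linear function of the pattern $y(x)$. For small $\varepsilon$, slabs have a common point only if their walls do. So the maximum of this function is $d+1$, and it is attained only so close to a point of $X$ that the pattern is the same as at that point. Hence $F=\conv\{y(x):x\in X\}$ is a face of $P$.

A function on $X$ that is orthogonal to all the functions $y_i(\cdot)$ is a solution giving $H^*$ weight zero, so it vanishes. Thus the vectors $y(x)$, $x\in X$, are linearly independent and $F$ is a simplex.

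Suppose that the inequalities \eqref{eq:count} describe $P$. The facet of $F$ opposite $y(x^*)$ is a face of $P$. So one of these inequalities, say $\ip a\varrho\le c$, is tight on that facet and slack at $y(x^*)$. Its slack $\mu$ at $y(x^*)$ is an integer with $1\le\mu\le\|a\|_1\le k$. Now $w$ is orthogonal to the constants and to every $y_i(\cdot)$ except the one for $H^*$. If $a_*$ is the coefficient of that question, then
\[
\mu\,w(x^*)=\sum_{x\in X}w(x)\bigl(c-\ip a{y(x)}\bigr)=-a_*\in\Z.
\]
Therefore $Q\le\mu\le k$.
\end{proof}

\subsection{Arithmetic with halfspaces}

The next lemma encodes equations by incidences, in the spirit of von Staudt's classical constructions. A \emph{signed sum} is an equation $\pm\eta\pm\eta'\pm\eta''=0$ with at most three terms, in which a variable may be repeated.

\begin{lemma}\label{lem:sim}
Take a configuration on $X$ and a system of $J$ equations in new variables. Suppose that each equation is a signed sum or has the form $\eta=w(x)$ with $x\in X$. We can add clusters with $O(J)$ walls in total, and $O(J)$ halfspaces, so that the following hold.
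\begin{enumerate}
\item The new solutions are in linear bijection with the pairs consisting of an old solution $w$ and a solution of the system. Here $w$ is the restriction to $X$.
\item Each variable equals the weight of some open halfspace whose boundary misses all clusters.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Registers.} A register is a cluster with $I_0=I_1=I_2=\{-1,0,1\}$ and $I_l=\{0\}$ for $l\ge3$. It is an affinely regular hexagon together with its center. Its wall equations say that the center has weight zero and the vertices have alternating weights $\eta,-\eta$. We call $\eta$ its value. Order the seven points by a linear function that separates them. The top three are a vertex and its two neighbors. So a halfspace in this direction can capture weight $\eta$ or $-\eta$, as we wish, by containing one point or three.

\emph{Sites.} Choose generic affine coordinates in which $x_1$ is injective on $X$ and $x_2>1$ on $X$. Each $w(x)$ is a difference of two numbers $w(\{x_1<c\})$. After at most tripling $J$, we may therefore replace the equations $\eta=w(x)$ by signed sums and \emph{readings} $\eta=w(\{x_1<c\})$, with distinct generic thresholds $c$.

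Work in the $(x_1,x_2)$-plane, and identify a line with the hyperplane above it. Give one point, or \emph{site}, to each variable and one to each occurrence of a variable in an equation. Start with distinct sites on the axis $x_2=0$. The site of a reading is $(c,0)$, and its \emph{home line} is $x_1=c$. Move the sites of each signed sum slightly, onto a home line of their own close to the axis. Then move each variable's site slightly. Join it to the sites of its occurrences by \emph{link lines}, and draw through it one more \emph{output line} close to the axis.

If the moves are small and generic, each line contains only the sites assigned to it, and all lines except the home lines of readings miss $\conv X$. We may also lift the sites to $\R^d$ so that they avoid all old walls and boundaries.

\emph{Placing the registers.} At each site choose coordinates $z_1,\dots,z_d$ that vanish there and are positive on $X$. This is possible because the site is outside $\conv X$. Choose them generically, so that $z_0,\dots,z_d$ are nonzero at the other sites and the equation of each line through the site separates the seven points of the register. Shrink every register about its site by a small factor $\varepsilon$.

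Translate the register of each occurrence by $O(\varepsilon)$, so that a fixed side of the home line captures its value with the sign required by the equation. For a reading, use the side $x_1<c$ and the minus sign. Next perturb each link line by $O(\varepsilon)$, so that one side captures the difference of its two values. This is possible because the values of an affine function at two sites can be set independently, and the resulting tilt has effect only $O(\varepsilon^2)$ within a register. Shift each output line so that one side captures the value of its register. In this paragraph the implied constants may depend on the sites and coordinates, but not on $\varepsilon$.

Add the chosen sides of the home and link lines to $\mathcal H$. For small $\varepsilon$, no old wall or boundary splits a register, no new wall splits another cluster, and no line splits a cluster other than those intended. A cluster that is not split contributes weight zero. So the new equations are exactly the given system, with all occurrences of a variable set equal. A final small translation restores genericity without changing any equation.
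\end{proof}

\subsection{Cuts of a grid}

Let $G=\{0,\dots,g-1\}^d$ and $b=g^d$, and write $e(x)=\exp(2\pi ix)$. We use the Fourier method of discrepancy theory; see Matou\v sek (1999, Chapter 7). Chazelle (1998) used such estimates to bound the spectrum of incidence matrices of points and half-planes. Our extra requirement is that the cuts have distinct slopes on a prescribed scale.

Let $\lambda$ be linear with $|\lambda|\le dg$ on $G$, let $\Omega\ge1$, and put $S_\tau=\{\tau\le\lambda<\tau+\frac1{4\Omega}\}$. For $f:G\to\R$ and $\omega$ uniform on $[\Omega,2\Omega]$,
\begin{equation}\label{eq:planch}
\E_\omega\Bigl|\sum_{z\in G}f(z)e(\omega\lambda(z))\Bigr|^2\le8\pi^2\Omega\int f(S_\tau)^2\,d\tau.
\end{equation}
This follows from Plancherel's theorem, because the Fourier transform of $\tau\mapsto f(S_\tau)$ has modulus $|\sum_zf(z)e(\omega\lambda(z))|\cdot|\sin(\frac{\pi\omega}{4\Omega})|/(\pi|\omega|)$. The integrand in \eqref{eq:planch} vanishes outside an interval of length $3dg$. We also note that for $\psi\ge0$ of period one and $\omega\ge1$,
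\begin{equation}\label{eq:period}
\int_0^1\psi(\omega\beta)\,d\beta\ge\frac12\int_0^1\psi.
\end{equation}

For the rest of Appendix \ref{app:lower}, $n$ is large, $K=\lceil\log^2n\rceil$, and $g$ is the largest integer with
\begin{equation}\label{eq:budget}
b\,(K+C_0\log n)\le n.
\end{equation}
The constant $C_0$ is chosen at the end. Thus $N:=Kb=n-O(n/\log n)$ and $K\le g\le\sqrt n$.

Number the grid by $\iota(z)=\sum_lz_lg^{d-l}\in\{0,\dots,b-1\}$, and put $\xi(z)=\iota(z)/g^{d-1}$. A \emph{cut} is a function $\varphi=\lambda-\tau$ with no zero on $G$, where
\[
\lambda(z)=z_2-\theta\xi(z)+\sum_{l\ge3}\beta_lz_l,\qquad\theta\in(0,1),\quad b\theta\notin\Z,\quad\beta_l\in[0,1].
\]
Its \emph{index} is $\lfloor b\theta\rfloor$. Its \emph{vector} is the indicator of $\{\varphi<0\}$ in $\R^G$.

\begin{lemma}\label{lem:cuts}
There is a sequence of at least $(1-1/K)b$ cuts with distinct indices such that each vector is at distance at least $R:=g^{(d-1)/2}/\log^4n$ from the span of its predecessors.
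\end{lemma}

\begin{proof}
Suppose that fewer cuts have been chosen. Let $\Pi$ be the orthogonal projection onto the complement of their span. Its rank $h>b/K$ is the number of unused indices. The set $\Theta$ of admissible $\theta$ with unused index has measure $h/b>1/K$. Let $R_0$ be the largest norm of the projection of the vector of a cut with $\theta\in\Theta$. We must show that $R_0\ge R$.

Put $\Omega=\log^5n$. The indicator of $S_\tau$ is a difference of two such vectors. Sum \eqref{eq:planch} over an orthonormal basis of the range of $\Pi$, and average over $\theta\in\Theta$ and the $\beta_l$, using \eqref{eq:period}. This gives
\begin{equation}\label{eq:kernel}
\sum_{z,z'\in G}\Pi_{zz'}\,\kappa(z-z')=O(\Omega gR_0^2),
\end{equation}
where $\kappa(z)=\E_{\omega,\theta}\,e\bigl(\omega(z_2-\theta\xi(z))\bigr)$ if $z_l=0$ for all $l\ge3$, and $\kappa(z)=0$ otherwise. The diagonal terms sum to $h$.

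Let $z=(z_1,z_2,0,\dots,0)\ne0$ be a difference of grid points and put $M=\max(|z_2|,|\xi(z)|)$. Since $\xi(z)=z_1+z_2/g$, we have $\frac12\|z\|_\infty\le M\le g$. The set of $\theta\in[0,1]$ with $|z_2-\theta\xi(z)|\le t$ has measure at most $4t/M$. Indeed, either $|\xi(z)|\ge M/2$, or $|z_2-\theta\xi(z)|>M/2$ throughout. Also $|\E_\omega e(\omega x)|\le\min(1,1/(\Omega|x|))$. Integrating over level sets,
\[
|\kappa(z)|\le K\int_0^1\min\Bigl(1,\frac4{\Omega Mt}\Bigr)dt=O\Bigl(\frac{K\log n}{\Omega\|z\|_\infty}\Bigr).
\]
These $z$ range over a two-dimensional grid, so
\[
\sum_{z\ne0}|\kappa(z)|^2=O(K^2\Omega^{-2}\log^3n)=O(\log^{-3}n).
\]
Since $\sum\Pi_{zz'}^2=h$ and $b<Kh$, Cauchy--Schwarz bounds the off-diagonal terms of \eqref{eq:kernel} by $O(\sqrt{hb}\,\log^{-3/2}n)=o(h)$. Hence $h=O(\Omega gR_0^2)$. So $R_0^2$ is at least a constant times $g^{d-1}/\log^7n$, which exceeds $R^2$.
\end{proof}

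\subsection{A small minor and a large minor}

\begin{lemma}\label{lem:chain}
There is a configuration with $N$ points, $O(Kg)$ walls and at most $N$ halfspaces, whose solutions are the kernel of a 0/1 matrix $A$ with $N-s$ rows, where $1\le s\le2b$. The matrix has maximal minors $q$ and $\Delta$ with
\[
1\le|q|\le2^n,\qquad\log|\Delta|\ge\alpha n\log n-O(n\log\log n).
\]
\end{lemma}

\begin{proof}
\emph{Geometry.} Let $\ell_j(x)=\frac12\bigl(x_2-(2j+1)x_1+j(j+1)\bigr)$. At $(x_1,x_2)=(k,k^2)$ it equals $\frac12(k-j)(k-j-1)$. For $j=1,\dots,K$ and a small $\delta>0$, let $X_j$ be the affine copy of $G$ given by
\[
\ell_{j-1}(x)=\delta\,\iota(z)/b,\qquad\ell_j(x)=\delta^2z_2/g,\qquad x_l=z_l\quad(l\ge3).
\]
It is a cluster with $O(g)$ walls. As $\delta\to0$, its first two coordinates tend to $(j,j^2)$. For each $j<K$ and each cut $\varphi$ from Lemma \ref{lem:cuts}, take the halfspace on which
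\[
\ell_j(x)-\theta\delta\,\ell_{j-1}(x)+\frac{\delta^2}g\Bigl(\sum_{l\ge3}\beta_lx_l-\tau\Bigr)
\]
is negative. This function equals $\delta^2\varphi(z)/g$ on $X_j$. As $\delta\to0$, it equals $\delta(\iota(z)/b-\theta+o(1))$ on $X_{j+1}$ and has a positive limit on every other cluster. So for small $\delta$ the halfspace contains exactly the points of $X_j$ with $\varphi<0$ and the points of $X_{j+1}$ with $\iota\le\lfloor b\theta\rfloor$. Translate the clusters slightly to make them generic, keeping these incidences. Let $A_0$ be the incidence matrix of the halfspaces and the $N$ points. It has at least $(K-1)(1-1/K)b\ge N-2b$ rows.

\emph{Volume.} Write $\vol(A_0)=\det(A_0A_0^\top)^{1/2}$. List the rows by decreasing $j$, and for each $j$ in the order of Lemma \ref{lem:cuts}. Rows with larger $j$ vanish on $X_j$. Restricting to $X_j$ shows that each row is at distance at least $R$ from the span of its predecessors. Hence
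\begin{equation}\label{eq:vol}
\log\vol(A_0)\ge(N-2b)\log R=\alpha n\log n-O(n\log\log n).
\end{equation}

\emph{Kernel.} Order the points by cluster and then by $\iota$. Call the last point of a row its pivot. The pivots are distinct because the indices are, so the pivot columns have determinant $\pm1$. Let the columns of $\Phi$ be the integer basis of $\ker A_0$ obtained by setting one non-pivot coordinate to $1$ and the others to $0$.

For such a vector $w$, put $M_j=\sum_{x\in X_j}|w(x)|$, so that $M_1\le1$. An initial segment of $X_{j+1}$ that ends at a pivot has weight at most $M_j$ in absolute value. Hence every initial segment has weight at most $M_j+1$, and $M_{j+1}\le2b(M_j+1)$. So the operator norm of $\Phi$ satisfies $\|\Phi\|\le n^{O(K)}$.

\emph{Walls.} Among the equations for the walls and their sides, choose a maximal set that is independent modulo the rows of $A_0$. Let $W$ be its matrix, with $k_0=O(Kg)$ rows, and let $A$ consist of $A_0$ and $W$. The integer matrix $W\Phi$ has rank $k_0$. By eliminating the pivots, any of its nonzero maximal minors is, up to sign, a maximal minor $q$ of $A$. Then
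\[
|q|\le(\sqrt N\,\|\Phi\|)^{k_0}\le n^{O(K^2g)}\le2^n.
\]
Let $\Pi$ be the orthogonal projection onto $\ker A_0$. We have $\Phi\Phi^\top\preceq\|\Phi\|^2\Pi$, and $\det(W\Phi\Phi^\top W^\top)$ is a positive integer. Therefore
\[
\vol(A)=\vol(A_0)\det(W\Pi W^\top)^{1/2}\ge\vol(A_0)\,\|\Phi\|^{-k_0}\ge2^{-n}\vol(A_0).
\]
By Cauchy--Binet, some maximal minor has $|\Delta|\ge2^{-n/2}\vol(A)$. Now use \eqref{eq:vol}. Finally, $s\ge1$ because $|\Delta|>|q|$.
\end{proof}

\subsection{Avoiding cancellation}

Let $I$ and $I'$ be the sets of $s$ points omitted from the minors $q$ and $\Delta$, respectively. They may overlap. A solution is freely determined by its restriction $w_I$, and $w_{I'}=Bw_I$ for a rational $s\times s$ matrix $B$. Let $U$ be the permutation matrix of an $s$-cycle and put
\[
M=t\,\mathrm{Id}-\sigma U-B,\qquad f(\sigma,t)=q\det M,\qquad f_1(\sigma,t)=q\det M_1,
\]
where $M_1$ is $M$ without its first row and column.

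Append to $A$ the $s$ rows of the map $w\mapsto(t\,\mathrm{Id}-\sigma U)w_I-w_{I'}$. By the Schur complement formula, the resulting square matrix has determinant $\pm f$. If the first appended row is replaced by the first coordinate of $w_I$, the determinant is $\pm f_1$. So $f$ and $f_1$ are integer polynomials with coefficients of size $n^{O(n)}$, and $|f(0,0)|=|\Delta|$.

\begin{lemma}\label{lem:gcd}
There are integers $\sigma,t\in[1,n^3]$ with $f(\sigma,t)\ne0$ and
\[
\frac{|f(\sigma,t)|}{\gcd(f(\sigma,t),f_1(\sigma,t))}\ge|\Delta|\,q^{-2}\,n^{-O(s)}.
\]
\end{lemma}

\begin{proof}
Put $T=n^3$. By Lagrange interpolation, if $\psi$ has degree at most $s$, then any $s+1$ integers in $[1,T]$ include a $t$ with
\begin{equation}\label{eq:lagr}
|\psi(t)|\ge\frac{|\psi(0)|}{(s+1)T^s}.
\end{equation}

\emph{Choice of $\sigma$.} As $\sigma\to\infty$, the polynomials $\sigma^{-s}f(\sigma,\sigma t)$ and $\sigma^{1-s}f_1(\sigma,\sigma t)$ tend to $q(t^s-1)$ and $qt^{s-1}$, which have no common root. So the resultant $\Res$ of $f$ and $f_1$ with respect to $t$ is a nonzero polynomial in $\sigma$. Its degree is at most $2s^2$. By \eqref{eq:lagr}, we can fix an integer $\sigma\in[1,T]$ with $\Res\ne0$ and $|f(\sigma,0)|\ge|\Delta|n^{-O(s)}$. The Sylvester determinant gives $\log|\Res|=O(n^2\log n)\le T$. For every integer $t$, the number $\gamma(t):=\gcd(f(\sigma,t),f_1(\sigma,t))$ divides $\Res$.

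\emph{The common factors are usually small.} We claim that
\begin{equation}\label{eq:prod}
\prod_{t=1}^T\gamma(t)\ \text{ divides }\ q^T(\Res\cdot\,T!)^s.
\end{equation}
We use Erd\H os's device of setting aside the terms most divisible by a given prime. Fix a prime and extend its valuation $\nu$ to the splitting field of $f(\sigma,t)=q\prod_{j=1}^s(t-\tau_j)$. For each $j$, let $t_j\in\{1,\dots,T\}$ maximize $\nu(t-\tau_j)$. The at most $s$ values $t_j$ contribute at most $s\,\nu(\Res)$ to $\sum_t\nu(\gamma(t))$. For every other $t$, the ultrametric inequality gives $\nu(t-\tau_j)\le\nu(t-t_j)$, so
\[
\nu(\gamma(t))\le\nu(q)+\sum_j\nu(t-t_j).
\]
Moreover $\sum_{t\ne t_j}\nu(t-t_j)=\nu\bigl((t_j-1)!\,(T-t_j)!\bigr)\le\nu(T!)$. This proves \eqref{eq:prod}.

\emph{Choice of $t$.} By \eqref{eq:prod}, the geometric mean of the $\gamma(t)$ is at most $|q|(3T)^s$. So at least $T/2\ge s+1$ values of $t$ have $\gamma(t)\le q^2(3T)^{2s}$. By \eqref{eq:lagr}, one of them has $|f(\sigma,t)|\ge|\Delta|n^{-O(s)}$.
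\end{proof}

\subsection{Completing the proof}

Take the configuration of Lemma \ref{lem:chain} and the integers of Lemma \ref{lem:gcd}. Introduce a variable $\eta$ and impose
\[
t\,w_I-\sigma Uw_I-w_{I'}=(\eta,0,\dots,0).
\]
Multiplication by $t$ or $\sigma$ takes $O(\log n)$ doublings and additions. So this is a system of $O(s\log n)$ equations of the kind allowed in Lemma \ref{lem:sim}, and all its variables are determined by $w$. Apply that lemma.

The system says that $Mw_I=(\eta,0,\dots,0)$, and $M$ is invertible. So the new solutions form a line parametrized by $\eta$, and $\eta=w(H^*)$ for some halfspace $H^*$. When $\eta=1$, Cramer's rule gives the first point of $I$ the weight $f_1/f$. Since $s\log n=O(n/\log n)$, Lemmas \ref{lem:chain} and \ref{lem:gcd} show that its reduced denominator $Q$ satisfies
\[
\log Q\ge\alpha n\log n-O(n\log\log n).
\]
Lemma \ref{lem:face} requires at most $Kb+O(Kg+s\log n)=Kb+O(b\log n)$ questions. The constant here does not depend on $C_0$. So for $C_0$ large, \eqref{eq:budget} makes this at most $n$, and $L(n,m)\ge Q$. \qed

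\section{Proof of Theorem \ref{thm:approx}}

We use the following theorem of Matou\v sek (1995).

\begin{lemma}[Matou\v sek]\label{lem:disc}
Under the hypotheses on $Y$ in Lemma \ref{lem:pack}, there is $\chi\in\{\pm1\}^n$ with $|\ip\chi y|=O(n^{1/2-1/(2d)})$ for all $y\in Y$.
\end{lemma}

For our patterns the conclusion also holds when $d=1$. The sets $\{i:y_i=1\}$ are then arcs in the circular order of the $v_i$, so alternating signs work.

\paragraph{Upper bound.}
We use repeated halving, as in Matou\v sek, Welzl and Wernisch (1993). Define the \emph{excess} of an enumeration of length $M$ as $\frac1M\bigl(\sum_j\varrho^j-\max_y\sum_jy^j\bigr)$, where $y$ ranges over the patterns of the enumeration. Suppose that $\varrho$ is at sup-distance $\delta>0$ from $P$. By separation, there is $a$ with $\|a\|_1=1$ and $\ip a\varrho-\max_{y\in Y}\ip ay\ge\delta$. Rounding $a$ gives, for large $J$, an enumeration of length $2^Jk$ with excess at least $\delta/2$.

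Given an enumeration of even length $M$, split its positions into two classes by Lemma \ref{lem:disc}. The complement of a pattern is a pattern, so the classes have sizes $M/2+O(M^\alpha)$. Move $O(M^\alpha)$ positions to make them equal. For every pattern, each class now contains half of its ones, up to $O(M^\alpha)$. Keep the class with the larger sum of frequencies. The excess falls by at most $O(M^{\alpha-1})$.

After $J$ steps the length is $k$, so the excess is at most zero by $k$-Counting. Summing the geometric series gives $\delta=O(k^{\alpha-1})$.

\paragraph{Lower bound.}
Take the $b=g^d$ questions $(1,z)$ with $z\in G$, and put $h(a)=\max_{y\in Y}\ip a{2y-\mathbf1}$. The vector $\mathbf1$ is a pattern and $Y$ is closed under complements. So $|a(H)|\le h(a)$ for every halfspace $H$, and $|a(S_\tau)|\le2h(a)$. Apply \eqref{eq:planch} with $\Omega=1$ and $\lambda(z)=\ip\beta z$, and average over $\beta\in[0,1]^d$. By \eqref{eq:period} and Parseval's identity,
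\[
h(a)\ge c_1g^{-1/2}\|a\|_2\qquad\text{for all }a\in\R^G,
\]
for a constant $c_1\in(0,1]$. This is a form of the bound of Alexander (1990).

By Lemma \ref{lem:disc}, choose $\chi\in\{\pm1\}^G$ with $h(\chi)\le C_1b^\alpha$. Put $\eta=c_1(gk)^{-1/2}$ and $\varrho=\frac12(\mathbf1+\eta\chi)$. For every real $a$ supported on at most $k$ questions,
\[
\ip a{2\varrho-\mathbf1}\le\eta\sqrt k\,\|a\|_2\le h(a).
\]
So every $k$ observations are REU-consistent, and $k$-Counting holds. On the other hand, for every $\varrho'\in P$,
\[
2\|\varrho-\varrho'\|_\infty\ge\frac{\ip\chi{2\varrho-2\varrho'}}b\ge\eta-C_1b^{\alpha-1}=g^{-1/2}\bigl(c_1k^{-1/2}-C_1b^{-1/2}\bigr).
\]
Take the least $g$ with $b\ge4C_1^2k/c_1^2$. Then $g=O(k^{1/d})$, and the distance is at least $\eta/4\ge c\,k^{\alpha-1}$. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Alexander, R. (1990). Geometric methods in the study of irregularities of distribution. \emph{Combinatorica} 10, 115--136.

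Alon, N. and V. H. Vu (1997). Anti-Hadamard matrices, coin weighing, threshold gates, and indecomposable hypergraphs. \emph{J. Combin. Theory Ser. A} 79, 133--160.

Barahona, F., J. Fonlupt and A. R. Mahjoub (1994). Compositions of graphs and polyhedra IV: Acyclic spanning subgraphs. \emph{SIAM J. Discrete Math.} 7, 390--402.

Chang, H., K. Saito and M. Zhu (2026). Alternative computational formulations for testing discrete-choice random utility models: Half-space and network-flow formulations. arXiv:2611.19177.

Chazelle, B. (1998). A spectral approach to lower bounds with applications to geometric searching. \emph{SIAM J. Comput.} 27, 545--556.

Dridi, T. (1980). Sur les distributions binaires associ\'ees \`a des distributions ordinales. \emph{Math\'ematiques et Sciences Humaines} 69, 15--31.

Fishburn, P. C. (1975). Separation theorems and expected utilities. \emph{J. Econ. Theory} 11, 16--34.

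Fishburn, P. C. (1992). Induced binary probabilities and the linear ordering polytope: A status report. \emph{Math. Social Sci.} 23, 67--80.

Gu, J. and R. Koenker (2018). Nonparametric maximum likelihood methods for binary response models with random coefficients. arXiv:1811.03329.

Gul, F. and W. Pesendorfer (2006). Random expected utility. \emph{Econometrica} 74, 121--146.

H\aa stad, J. (1994). On the size of weights for threshold gates. \emph{SIAM J. Discrete Math.} 7, 484--492.

Haussler, D. (1995). Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \emph{J. Combin. Theory Ser. A} 69, 217--232.

Levi, F. (1926). Die Teilung der projektiven Ebene durch Gerade oder Pseudogerade. \emph{Ber. Math.-Phys. Kl. S\"achs. Akad. Wiss.} 78, 256--267.

Lim, C. and T. Strzalecki (2026). Axioms and anomalies with finite data. arXiv:2606.15740.

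Matou\v sek, J. (1995). Tight upper bounds for the discrepancy of half-spaces. \emph{Discrete Comput. Geom.} 13, 593--601.

Matou\v sek, J. (1999). \emph{Geometric Discrepancy}. Springer.

Matou\v sek, J., E. Welzl and L. Wernisch (1993). Discrepancy and approximations for bounded VC-dimension. \emph{Combinatorica} 13, 455--466.

McFadden, D. and M. K. Richter (1990). Stochastic rationality and revealed stochastic preference. In \emph{Preferences, Uncertainty, and Optimality}. Westview Press.

Ziegler, G. M. (2000). Lectures on 0/1-polytopes. In \emph{Polytopes: Combinatorics and Computation}. Birkh\"auser.

\endgroup
\end{document}
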